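\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\NE}{\overline{\rm NE}}
\newcommand{\Nef}{{\rm Nef}}
\newcommand{\hX}{\widehat X}

\begin{document}
\title{Nef cones of smooth models and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the birational classes of complex varieties of dimension at least $3$ which contain a smooth projective variety on which every nonzero nef divisor class is big. We call this condition (B). It rules out morphisms onto varieties of smaller positive dimension, and it is necessary for the diagonal to be a big cycle. Toric examples other than projective spaces were found by Fujino and Sato.

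The only obstruction turns out to come from the nef classes which vanish on all rational curves. When there are no such classes, for instance for rationally connected varieties, there is a smooth model which has (B) and a rational polyhedral nef cone. The same construction shows that, in dimension at least $3$, the minimal models in the sense of Zariski are exactly the smooth projective varieties without rational curves.

For surfaces with $p_g=0$, we give a partial answer to a question of Lehmann and Ottem on big diagonals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\it nef cone} of a projective variety controls its morphisms to other projective varieties. In particular, a morphism onto a variety of smaller positive dimension gives a nonzero nef class which is not big. Such a class survives every blow up, but it may disappear on another birational model.

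Two examples show what can happen. The product $\bP^1\times\bP^{n-1}$ is birational to $\bP^n$, on which neither projection is a morphism. On the other hand, the projections of a product of abelian varieties are morphisms on every smooth model, because their targets contain no rational curves.

We work over the complex numbers. A {\it model} of a variety is a smooth projective variety birational to it. Rational curves are allowed to be singular. Consider the following property of a smooth projective variety $X$:

\medskip
``Every nonzero nef class in $N^1(X)_{\R}$ is big.''
\medskip

\noindent
We refer to it as (B). It is trivially true when the Picard number is $1$. Following the examples of complete toric threefolds without nontrivial nef line bundles in \cite{FP}, Fujino and Sato \cite{FS} considered whether a toric variety other than $\bP^n$ can have (B), and constructed such varieties for all $n\ge3$. Lehmann and Ottem \cite{LO} showed that (B) is necessary for the diagonal to be a big cycle on $X\times X$. This leaves the general problem:

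\medskip
``Which varieties have a model with (B)?''
\medskip

We solve it in every dimension $n\ge 3$.

\begin{theorem}\label{main}
For a smooth projective variety $Y$ of dimension $n\ge3$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ has a model with (B).
\item[(b)] Every nonzero nef class on $Y$ which has degree $0$ on all rational curves is big.
\end{enumerate}
\end{theorem}

When there are enough rational curves, one can say more.

\begin{theorem}\label{poly}
Let $Y$ be a smooth projective variety of dimension $n\ge 3$ on which every nonzero nef class has positive degree on some rational curve. Then $Y$ has a model which has (B) and whose nef cone is rational polyhedral.
\end{theorem}

The hypothesis holds for rationally connected varieties (\cite{K}, IV.3.13) and for projective K3 surfaces (by the theorem of Bogomolov and Mumford, see \cite{MM}), and it passes to products. Thus every rationally connected conic bundle or del Pezzo fibration of dimension at least $3$, and every product of two projective K3 surfaces, has a model with no morphism onto a variety of smaller positive dimension.

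Recall that $Y$ is {\it minimal in the sense of Zariski} if every birational map from a smooth projective variety to $Y$ is a morphism. It is classical that this holds when $Y$ contains no rational curves (cf.\ \cite{KM}, \S1.1). The converse is false for surfaces, but it holds in all higher dimensions.

\begin{corollary}\label{zar}
Let $f:Y\to W$ be a morphism of projective varieties, with $Y$ smooth of dimension $n\geq 3$. Then $f$ induces a morphism on every model of $Y$ if and only if it contracts every rational curve. In particular, $Y$ is minimal in the sense of Zariski if and only if it contains no rational curve.
\end{corollary}

Our models are obtained by extracting a divisor $\bP^1\times D_0$ over a rational curve, and blowing it down in the other direction. Such a contraction is familiar from the standard flips and from constructions of non-projective Moishezon manifolds. The main point here is a preliminary blow up along a single curve of very large degree. It makes the contraction possible and projective. It also forces a nef class on the new model to have almost no larger degree on the chosen rational curves than on certain other prescribed curves.

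Surfaces behave differently. Lehmann and Ottem ask in \cite{LO} whether $\bP^2$ and the fake projective planes are the only surfaces with big diagonal. We do not settle this question, but we prove the following.

\begin{theorem}\label{surf}
Let $S$ be a minimal surface of general type with $p_g=0$ and Picard number at least $2$, which contains no smooth rational curve of self-intersection $\le-3$. Then $S$ carries a nef class $F$ with $F^2=0$ and $K_S\cdot F=2$. Hence $S$ has no model with (B), and no model with big diagonal.
\end{theorem}

\section{Preliminaries on (B)}

We write $N^1$ and $N_1$ for the real spaces of divisors and of $1$-cycles modulo numerical equivalence, and $\NE$ for the closed cone of curves. Curves are irreducible unless the contrary is said. We usually omit pull-backs of divisors from the notation.

\subsection{The obstruction}

Let $\cN(Y)$ be the cone of nef classes on $Y$ which have degree $0$ on all rational curves.

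\begin{lemma}\label{inv}
If $p:W\to Y$ is a birational morphism of smooth projective varieties, then $p^*\cN(Y)=\cN(W)$.
\end{lemma}
\begin{proof}
The image of a rational curve is a rational curve or a point, so $p^*\cN(Y)\subset\cN(W)$. Suppose first that $p$ is a blow up with smooth center. A class in $\cN(W)$ vanishes on the lines in the fibers, so it equals $p^*N$ with $N$ nef. Every rational curve in $Y$ is the image of a rational curve in $W$: take its strict transform, or a section of a projective bundle over its normalization. So $N\in\cN(Y)$. The general case follows, since $W$ is dominated by a composition of such blow ups of $Y$.
\end{proof}

Consequently, condition (b) of Theorem \ref{main} and the hypothesis of Theorem \ref{poly} are birational invariants, and (a) implies (b).

\subsection{Configurations of curves}

Assume that $n=\dim(Y)\ge3$. By a {\it configuration} on $Y$ we mean a reduced union of distinct curves
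$$
\Gamma=C_1\cup\dots\cup C_r\cup Z_1\cup\dots\cup Z_l\qquad (r,l\ge1)
$$
of embedding dimension at most $2$ at every point, in which the $C_i$ are pairwise disjoint smooth rational curves with linearly independent classes in $N_1(Y)$. Given an ample divisor $H$, we put, for $N\in N^1(Y)$,
$$
\delta(N)=\max_i\frac{N\cdot C_i}{H\cdot C_i}-\min_j\frac{N\cdot Z_j}{H\cdot Z_j}\,.
$$
This function is continuous, positively homogeneous, and invariant under translation by $\R H$.

We shall use the following standard remark. Any finite set of curves becomes smooth and disjoint after a sequence of point blow ups $W\to Y$. Each exceptional component is a $\bP^{n-1}$ blown up in points. General lines in these components, one in each, give a basis of the kernel of $N_1(W)\to N_1(Y)$. They are disjoint from each other and from the strict transforms of the given curves. Two general lines in the same component are disjoint if $n\geq4$, and meet in a node if $n=3$.

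\begin{lemma}\label{prep1}
Suppose that $Y$ satisfies (b) and contains a rational curve. Then some model of $Y$ carries an ample divisor $H$ and a configuration such that
\begin{enumerate}
\item[(i)] each $C_i$ is numerically equivalent to a curve other than $C_1,\dots,C_r$;
\item[(ii)] $\delta(N)>0$ for every nonzero nef class $N$ which is not big.
\end{enumerate}
\end{lemma}
\begin{proof}
By the above remark, after blowing up points, the span of the rational curves in $N_1(Y)$ is generated by finitely many disjoint smooth rational curves. Blow these up. Each exceptional divisor is a projective bundle over $\bP^1$. Choose in it a section $C_i$ of large degree. This section moves, and its class is interior to the cone of curves of the bundle.

A nef class $N$ of degree $0$ on $\sum C_i$ therefore vanishes on the exceptional divisors. It is then the pull-back of a class in $\cN$, and so it is zero or big. By Carath\'eodory's theorem, $\sum C_i$ is a positive combination of some linearly independent $C_i$, and we keep only those. Then (i) holds, and $\max_i N\cdot C_i>0$ for every nonzero nef $N$ which is not big.

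Fix an ample $H$. For such an $N$, the polynomial $f(x)=(N+xH)^n$ vanishes at $0$. Hence
$$
\frac{N\cdot(N+xH)^{n-1}}{H\cdot(N+xH)^{n-1}}=\frac{nf(x)}{f'(x)}-x\longrightarrow0\qquad(x\to0^+).
$$
Approximating $N+xH$ by a rational ample class, we find a complete intersection curve $Z$ with
$$
\frac{N\cdot Z}{H\cdot Z}<\max_i\frac{N\cdot C_i}{H\cdot C_i}\,.
$$
This is an open condition on $N$, so by compactness finitely many curves $Z_j$ suffice for all $N$. As $n\ge3$, general such curves are smooth, and disjoint from each other and from the $C_i$.
\end{proof}

\begin{lemma}\label{prep2}
Suppose that $\cN(Y)=0$. Then some model of $Y$ carries a configuration such that, for any ample $H$, we have $\delta(N)>0$ for all $N\notin\R H$.
\end{lemma}
\begin{proof}
By compactness, some finite sum of rational curves is positive on all nonzero nef classes. It lies in the interior of $\NE(Y)$, so it remains effective after subtracting small multiples of general complete intersection curves which span $N_1(Y)$. Cancelling common terms, we obtain a relation
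\begin{equation}\label{rel}
\sum c_iC_i\equiv\sum z_jZ_j\,,\qquad c_i,z_j>0,
\end{equation}
between distinct curves, where the $C_i$ are rational and the $Z_j$ span $N_1(Y)$.

Blow up points so that all these curves become smooth and disjoint. The two sides of (\ref{rel}) now differ by a combination of exceptional lines. Take two general lines in each exceptional component, and add one to each side, with suitable positive coefficients. This restores (\ref{rel}), and the $Z_j$ again span $N_1$. By Carath\'eodory's theorem, we may assume that the $C_i$ are linearly independent. We then have a configuration.

Suppose that $\delta(N)\le0$. For a suitable $x\in\R$, the class $N-xH$ is $\le0$ on all $C_i$ and $\ge0$ on all $Z_j$. By (\ref{rel}), it vanishes on all $Z_j$, so $N=xH$.
\end{proof}

\section{Surfaces}

Every model of a non-ruled surface dominates the minimal one. So such a surface has a model with (B) only if its minimal model has (B).

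\begin{proof}[Proof of Theorem \ref{surf}]
Write $K=K_S$. Since $p_g=q=0$, the lattice of divisors modulo numerical equivalence is unimodular of signature $(1,k)$. The class $K$ is characteristic, and $K^2=9-k$ with $1\le k\le8$. The reflections in the $(-2)$-curves generate a finite group which fixes $K$. In any orbit of this group, a class of least degree with respect to an ample divisor is nonnegative on all $(-2)$-curves. Every other curve $C$ has $K\cdot C\ge1$, and hence $p_a(C)\ge1$ by our hypothesis.

Suppose that the lattice is even. Then $k=1$ and $K=2F+2F'$, where $F^2=F'^2=0$ and $F\cdot F'=1$. We may assume that $F$ is nonnegative on the $(-2)$-curves. If another curve $C\equiv xF+yF'$ had $C\cdot F=y<0$, then $x>0$ and $p_a(C)=(x+1)(y+1)\le0$. So $F$ is nef.

Suppose that the lattice is odd. Choose an orthogonal basis with $h^2=1$, $e_i^2=-1$ and
$$
K=ah-\sum b_ie_i\,,\qquad b_1\ge\dots\ge b_k>0,
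$$
in which $a>0$ is minimal. All coefficients are odd. We claim that $a=3$ and all $b_i=1$. This is clear for $k=1$. For $k=2$, the reflection in $h-e_1-e_2$ and parity give $a\ge b_1+b_2+1$, and the claim follows from $K^2=7$. For $k\ge3$, the reflection in $h-e_1-e_2-e_3$ gives $a\ge b_1+b_2+b_3$. Thus
$$
9-k=K^2\ge2(b_1b_2+b_1b_3+b_2b_3)-(k-3)b_3^2\ge(9-k)b_3^2\,,
$$
and equality throughout proves the claim.

Put $F=h-e_1$. Moving the basis by reflections, we may again assume that $F$ is nonnegative on the $(-2)$-curves. Let $C\equiv dh-\sum m_ie_i$ be any other curve, and suppose that $C\cdot F<0$. Then $m_1\ge d+1$ and $\sum m_i\le3d-1$, while
$$
2p_a(C)=(d+1)(d+2)-\sum m_i(m_i+1).
$$
If $d\ge-2$, the right side is $\le0$. If $d\le-3$, the Cauchy--Schwarz inequality and $k\le8$ give
$$
\sum m_i(m_i+1)\ge\frac{(3d-1)(3d+7)}{8}>(d+1)(d+2).
$$
Both cases contradict $p_a(C)\ge1$, so $F$ is nef. The assertion on diagonals follows from \cite{LO}, Lemma 3.1.
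\end{proof}

\section{The construction in higher dimensions}\label{constr}

Let $\Gamma$ be a configuration on a smooth projective variety $Y$ of dimension $n\ge3$, and let $H$ be ample. We shall construct birational morphisms of smooth projective varieties
$$
Y\longleftarrow X_1\longleftarrow X_2\longleftarrow\hX\longrightarrow X\,.
$$
They depend on two large integers $k$ and $\nu$, which are chosen in this order.

\subsection{The first blow up}

Choose a $\Q$-divisor $J$ on $Y$ with $J\cdot C_i=1$ for all $i$. Choose also disjoint smooth curves $G_1,\dots,G_r$ such that $G_i$ meets $\Gamma$ only at one general point of $C_i$, with a different tangent direction. Replacing $H$ by a multiple, we may assume that $H$ is very ample, and that each $C_i$ is cut out by members of $|H|$.

The curve $\Gamma\cup\bigcup G_i$ is reduced, of embedding dimension at most $2$. By the Bertini theorem of \cite{AK}, for large $k$ it lies on a smooth connected surface
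$$
S=D_1\cap\dots\cap D_{n-2}\,,\qquad D_j\in|kH|\,.
$$
For a component $T$ of $\Gamma$, adjunction on $S$ gives
$$
T^2=2p_a(T)-2-K_Y\cdot T-(n-2)kH\cdot T\,.
$$
The intersection numbers of distinct components do not depend on $k$. So for large $k$ the intersection matrix of $\Gamma$ is negative definite, the numbers $a_i=-C_i^2$ are at least $2$, and the $\Q$-divisor
$$
A=(n-2)kH+K_Y+2J
$$
is ample. Note that $A\cdot C_i=a_i$, and that $a_i\to\infty$ as $k\to\infty$.

By negative definiteness, there is a divisor
$$
P=pH+\sum_{T\subset\Gamma}p_T\,T
$$
on $S$, with positive integers $p$ and $p_T$, which has degree $0$ on each component of $\Gamma$. It is nef. Put $G=\sum G_i$, so that $G\cdot C_i=1$. Fix positive integers $c$ and $m$ such that $cH-P$ and $mA+J-G$ are ample on $S$.

Let $\nu$ be a large multiple of $a_1\cdots a_r$. Let $B\subset S$ be a general member of the very ample linear system
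\begin{equation}\label{B}
\Bigl|\,\nu(cH-P)+kH+G-m\sum C_i\,\Bigr|\,.
\end{equation}
Then
$$
b_i:=(B-kH)\cdot C_i=\nu cH\cdot C_i+ma_i+1=q_ia_i+1
$$
for some integers $q_i\ge2$.

Let $X_1\to Y$ be the blow up of $B$, with exceptional divisor $E$. The strict transforms of the $D_j$ have class $kH-E$. They meet transversally along the strict transform of $S$, which we identify with $S$; then $E_{|S}=B$. In particular, we may regard the $C_i$ as curves in $X_1$. Put
$$
L=(\nu c+k)H+mA+J-E\,.
$$
By (\ref{B}), we have
\begin{equation}\label{L}
L_{|S}=\nu P+(mA+J-G)+m\sum C_i\,,\qquad L\cdot C_i=0\,.
\end{equation}

\subsection{A toric modification}

The following is done for each $C_i$, and we drop the index $i$. The normal bundle of $C$ in $X_1$ is an extension of $\cO(-b)^{n-2}$ by $N_{C/S}=\cO(-a)$. It splits, since $b>a$.

Let $X_2\to X_1$ be the blow up of $C$, with exceptional divisor $E'$. This is a toric projective bundle over $C$, in which the strict transforms of the $D_j$ cut out invariant divisors. Let $C'\subset E'$ be the section given by $\cO(-a)$. Near $C'$, the $n-1$ divisors $D_1,\dots,D_{n-2},E'$ have normal crossings, and their intersection is $C'$. Their degrees on $C'$ are the coordinates of $-u$, where
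$$
u=(b-a,\dots,b-a,\,a)\,.
$$
The vector $u$ is primitive, because $b=qa+1$.

Let $\epsilon_1,\dots,\epsilon_{n-1}$ be the standard basis of $\R^{n-1}$. Put $v=(q,\dots,q,1)$, and let $\tau_0$ be the regular cone spanned by $\epsilon_1,\dots,\epsilon_{n-2},v$. We have $u\notin\tau_0$, since $u-av=(1-a,\dots,1-a,0)$. Subdivide the positive orthant at $v$, and then at $u$. Next, pass to a regular projective subdivision which keeps all regular cones (\cite{CLS}, Theorem 11.1.9). The resulting fan contains $\tau_0$, the ray through $u$, and all proper faces of the orthant.

This fan defines a toric modification of ${\mathbb A}^{n-1}$ which is an isomorphism outside the origin. Pull it back by local equations of $D_1,\dots,D_{n-2},E'$. The pull-backs glue, by means of the torus action, to a projective morphism $\hX\to X_2$. It is an isomorphism outside $C'$, and $\hX$ is smooth.

Each interior ray, with primitive generator $w$, gives an exceptional divisor $D_w$. Each maximal cone $\tau$ gives a curve $C_\tau$ which maps isomorphically onto $C$. The strict transform of $S$ is again isomorphic to $S$. Among the divisors lying over $C$, it meets only $D_v$, and does so transversally along $C_{\tau_0}$.

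Let $V\subset\hX$ be the preimage of $C\subset X_1$. We call a curve {\it vertical} if it is contracted in $X_1$. Any $\R$-divisor supported on $V$ can be written as
$$
\Phi=tE'+\sum_w\psi(w)D_w\,.
$$
Here $E'$ denotes the total transform, and $\psi$ is a function on the orthant which vanishes at the $\epsilon_j$ and agrees with a linear form $m_\tau$ on each maximal cone $\tau$.

\begin{lemma}\label{toric}
(i) We have $D_u\cong\bP^1\times D_0$, where the first projection is the map to $C$. A curve $\ell=\bP^1\times\{{\rm point}\}$ satisfies $D_u\cdot\ell=-1$.

\noindent
(ii) The cone spanned by the curves in $V$ is generated by the $C_\tau$ and finitely many vertical curves.

\noindent
(iii) We have $-\Phi\cdot C_\tau=ta+m_\tau(u)$ and $-\Phi\cdot\ell=ta+\psi(u)$.

\noindent
(iv) Suppose that $-\Phi$ is nonnegative on the vertical curves, and put $\theta=t+\psi(v)$. Then
$$
0\le\Phi\le\theta E',\qquad\Phi_{|S}=\theta C,\qquad 0\le a\theta\le-2\,\Phi\cdot\ell\,.
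$$
\end{lemma}
\begin{proof}
Each $D_w$ is the bundle over $C'$ whose fiber is the toric divisor of $w$, associated with the torus torsor induced from $\cO(-1)$ by the cocharacter $u$. This cocharacter acts trivially on the toric divisor of $u$, so $D_u$ is a product.

Near $C_\tau$, the divisor $\sum\psi(w)D_w$ is the combination of the total transforms of $D_1,\dots,D_{n-2},E'$ from $X_2$ with coefficients $m_\tau(\epsilon_j)$. Its degree on $C_\tau$ is therefore $-m_\tau(u)$. If $u\in\tau$, then $C_\tau$ is one of the curves $\ell$. This proves (iii), and taking $\Phi=D_u$ completes the proof of (i).

Each component of $V$ is a toric variety, so its cone of curves is generated by its invariant curves. These are vertical curves, the $C_\tau$, and the sections of $E'$ given by the summands $\cO(-b)$. A section of the last kind lies with $C'$ on an invariant Hirzebruch surface in $E'$, and $C'$ is the negative section of that surface. The surface is isomorphic to its strict transform, on which $C'$ becomes some $C_\tau$. So the section is equivalent to $C_\tau$ plus $b-a$ vertical curves. This proves (ii).

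In (iv), a line in a fiber of $E'$ which misses $C'$ shows that $t\ge0$. Relative nefness over $X_2$ means that $\psi$ is concave, that is, $\psi=\min_\tau m_\tau$. Hence $\psi\ge0$, and $\psi$ is nondecreasing in each coordinate. The form $m_{\tau_0}$ is $\psi(v)$ times the last coordinate, so the inequality $\psi\le m_{\tau_0}$ gives $\Phi\le\theta E'$. The coefficient of $D_v$ in $\Phi$ is $\theta$, which gives $\Phi_{|S}=\theta C$. Finally, $av\le2u$ coordinatewise, since $b\ge2a$. So $a\psi(v)\le2\psi(u)$, and we conclude by (iii).
\end{proof}

\subsection{The contraction}

We now restore the indices, writing $V_i$, $E_i'$, $D_{u_i}$, $\ell_i$, and we put $V=\bigcup V_i$.

\begin{proposition}\label{contr}
There is a smooth projective variety $X$ such that $\hX$ is the blow up of $X$ along disjoint smooth subvarieties of codimension $2$, with exceptional divisors $D_{u_i}$ and fibers $\ell_i$.
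\end{proposition}
\begin{proof}
We first show that there is an ample class $h$ on $\hX$ such that
\begin{equation}\label{unif}
L\cdot T\ge h\cdot T\qquad\hbox{for every curve }T\not\subset V.
\end{equation}
For $T\subset S$, this follows from (\ref{L}), which gives $L\cdot T\ge(mA+J-G)\cdot T$. To treat the other curves, note that $L-(kH-E)$ is the pull-back of an ample class on $Y$, as $\nu$ is large. So $L-(1-\eta)(kH-E)$ is ample on $X_1$ for small $\eta>0$. Its pull-back to $\hX$ is the sum of an ample class and an effective divisor supported on $V$. Moreover, $(kH-E)\cdot T\ge0$ for $T\not\subset S\cup V$, because $S$ is cut out in $X_1$ by members of $|kH-E|$. Taking $h$ small enough, we get (\ref{unif}).

The class $L$ vanishes on all curves in $V$. By (\ref{unif}), it is nef, and the face $\NE(\hX)\cap L^\perp$ is the polyhedral cone spanned by the curves in $V$.

For each $i$, choose a divisor $\Phi_i$ supported on $V_i$ such that $-\sum\Phi_i$ is ample over $X_1$. Normalize it by $-\Phi_i\cdot\ell_i=1$, and put
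$$
\Theta=-J-\sum\Phi_i\,.
$$
Then $\Theta$ is positive on the vertical curves, and $\Theta\cdot\ell_i=0$. The function $\psi$ attached to $\Phi_i$ is strictly concave with respect to the fan. So Lemma \ref{toric}(iii) shows that $\Theta\cdot C_\tau>0$ unless $u_i\in\tau$. By Lemma \ref{toric}(ii), the classes $\ell_i$ therefore span a face of $\NE(\hX)$.

By adjunction, $K_{\hX}\cdot\ell_i=-1$. The contraction theorem (\cite{KM}, Theorem 3.7) gives a morphism $\hX\to X$ with connected fibers onto a normal projective variety, which contracts exactly the curves whose classes lie in this face. Such a curve has negative intersection with some $D_{u_i}$, and so lies in it. On $D_{u_i}=\bP^1\times D_0$, the class $\Theta$ is the pull-back of an ample class on $D_0$. Hence the contracted curves are exactly the $\ell_i$.

By the Fujiki--Nakano theorem \cite{FN}, a smooth divisor which is a $\bP^1$-bundle, and whose normal bundle has degree $-1$ on the fibers, is the exceptional divisor of a blow up of a complex manifold. This blow down has the same fibers as $\hX\to X$. Since $X$ is normal, the two contractions coincide.
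\end{proof}

\section{Proofs of the main results}

\subsection{Inequalities for nef classes}

We keep the notation of Section \ref{constr}. The space $N^1(X)$ is the subspace of $N^1(\hX)$ orthogonal to the $\ell_i$. Let $\cC\subset N^1(X)$ be the cone of classes which are nonnegative on the following curves of $\hX$: the curves in $V$, the strict transforms of the $Z_j$, and the curves contracted in $Y$. Clearly $\Nef(X)\subset\cC$.

The cone $\cC$ is rational polyhedral. Indeed, a curve contracted in $Y$ lies either in $V$, where Lemma \ref{toric}(ii) applies, or in the strict transform of a fiber of $E\to B$. Such a fiber is a $\bP^{n-2}$ which meets $S$ in one reduced point. Its strict transform in $X_2$ is $\bP^{n-2}$ or the blow up of that point, and it misses the curves $C_i'$. So finitely many classes generate all the curves in question.

Write a class $N\in\cC$ in the form
$$
N=N_0-sE-\sum\Phi_i\,,
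$$
with $N_0\in N^1(Y)$ and $\Phi_i$ supported on $V_i$. Let $\theta_i$ be the number attached to $\Phi_i$ in Lemma \ref{toric}(iv). A line in a general fiber of $E$ shows that $s\ge0$. Evaluating $N$ on the $Z_j$ and on the $\ell_i$, we get
\begin{equation}\label{ineq}
N_0\cdot Z_j\ge sB\cdot Z_j\,,\qquad
sB\cdot C_i-N_0\cdot C_i=-\Phi_i\cdot\ell_i\ge\tfrac12a_i\theta_i\ge0\,.
\end{equation}
By (\ref{B}), every component $T$ of $\Gamma$ satisfies
\begin{equation}\label{BT}
B\cdot T=\nu c\,H\cdot T+O(1)\,.
\end{equation}
Here and below, the constants implied by $O$ may depend on $k$, but not on $\nu$ or $N$.

Fix a norm on $N^1(Y)$. Once $\nu$ is large in terms of $k$, the ratios $B\cdot T/H\cdot T$ lie between $\nu c/2$ and $2\nu c$. Then (\ref{ineq}) and (\ref{BT}) give
\begin{equation}\label{est}
\nu cs\le\kappa\|N_0\|\,,\qquad a_i\theta_i\le\kappa\|N_0\|\,,\qquad\delta(N_0)\le O(s)\,,
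\end{equation}
where $\kappa$ is independent of both $k$ and $\nu$. In particular, $N_0=0$ implies $N=0$.

We shall also use the identity
\begin{equation}\label{dec}
N=\Bigl(N_0-\bigl(ks+\sum\theta_i\bigr)H\Bigr)+s(kH-E)+\sum\theta_i(H-E_i')+\sum(\theta_iE_i'-\Phi_i)\,.
\end{equation}
All terms after the first are effective. For $H-E_i'$, this holds because $C_i$ lies on a member of $|H|$.

\subsection{Models with (B)}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inv}, it remains to prove that (b) implies (a). If $Y$ contains no rational curve, then (b) says that $Y$ has (B). Otherwise, we may assume that $Y$, $H$ and $\Gamma$ are as in Lemma \ref{prep1}.

By part (ii) of that lemma and compactness, for small $\varepsilon>0$ the compact set
$$
\{\,N_0\in\Nef(Y):\ \|N_0\|=1,\ \ \delta(N_0)\le\varepsilon\,\}
$$
consists of big classes. Decreasing $\varepsilon$, we may assume that $N_0-\varepsilon H$ is big for all $N_0$ in this set.

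Choose $k$ so large that $\sum\kappa/a_i\le\varepsilon/2$. By (\ref{est}), we can then choose $\nu$ so large that every $N\in\cC$ satisfies
$$
\delta(N_0)\le\varepsilon\|N_0\|\,,\qquad ks+\sum\theta_i\le\varepsilon\|N_0\|\,.
$$

Let $N$ be a nonzero nef class on $X$. The divisor $sE+\sum\Phi_i$ is effective, so $N_0$ is nonnegative on every curve of $Y$ other than $B$ and the $C_i$. Now $B$ moves in $S$, and the $C_i$ satisfy Lemma \ref{prep1}(i). Hence $N_0$ is nef, and it is nonzero. By the choice of $\varepsilon$, the first term of (\ref{dec}) is big. Therefore $N$ is big, and $X$ has (B).
\end{proof}

\subsection{Polyhedral nef cones}

\begin{proof}[Proof of Theorem \ref{poly}]
We may assume that $\Gamma$ is as in Lemma \ref{prep2}. Fix any $k$ for which the construction works. We show that, for large $\nu$, every nonzero $N\in\cC$ is nef and big. Since $\Nef(X)\subset\cC$, this proves the theorem.

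By Lemma \ref{prep2} and compactness, $\delta(N_0)$ is at least a positive constant times the distance from $N_0$ to $\R H$. By (\ref{est}), we thus have $N_0=xH+O(s)$ for some $x\in\R$. Substituting this in (\ref{ineq}), and using (\ref{BT}), we find
$$
N_0=\nu csH+O(s)\,,\qquad\theta_i=O(s)\,.
$$
In particular $s\ne0$, and we may normalize $s=1$. For large $\nu$, the first term of (\ref{dec}) is then ample on $Y$. So $N$ is big.

Let $T$ be a curve in $\hX$. By the definition of $\cC$, we have $N\cdot T\ge0$ if $T$ lies in $V$, is one of the $Z_j$, or is contracted in $Y$. We assume that none of these holds.

Suppose that $T\not\subset S$. The image of $T$ in $Y$ is a curve other than $C_i$, so some member of $|H|$ contains $C_i$ but not this image. Hence $(H-E_i')\cdot T\ge0$. The other terms of (\ref{dec}) are also nonnegative on $T$, and so $N\cdot T\geq0$.

Suppose finally that $T\subset S$. Then $T$ is not a component of $\Gamma$. By (\ref{B}) and Lemma \ref{toric}(iv),
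$$
N_{|S}=\Bigl(\nu pH+N_0-(\nu c+k)H-G\Bigr)+\Bigl(\nu\sum_{T'\subset\Gamma}p_{T'}T'+\sum(m-\theta_i)C_i\Bigr)\,.
$$
The first summand is $\nu pH+O(1)$, which is ample for large $\nu$. The second is effective for large $\nu$, and it is supported on $\Gamma$. So $N\cdot T>0$.
\end{proof}

\subsection{Minimal models in the sense of Zariski}

\begin{proof}[Proof of Corollary \ref{zar}]
Suppose that $f$ contracts every rational curve. Let $X$ be a model of $Y$, and let $X'$ be a model which dominates both. The pull-back to $X'$ of an ample class on $W$ lies in $\cN(X')$, so by Lemma \ref{inv} it comes from $X$. Hence $X'\to W$ is constant on the fibers of $X'\to X$, and it factors through $X$.

Conversely, let $C$ be a rational curve which is not contracted by $f$. After blowing up points, we may assume that $C$ is smooth. Apply Section \ref{constr} to the configuration formed by $C$ and a general complete intersection curve. The curve $\ell\subset\hX$ is contracted in $X$, but it maps onto the curve $f(C)$. So the rational map from $X$ to $W$ is not a morphism.
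\end{proof}

\begin{remark}
The hypothesis $n\ge3$ cannot be dropped. The Fermat quartic surface has a hyperplane section which is a sum of four lines, so it satisfies the other hypothesis of Theorem \ref{poly}. But it is minimal in the sense of Zariski, and it has an elliptic fibration, so none of its models has (B).
\end{remark}

\begin{remark}
We do not know whether the model in Theorem \ref{poly} can be chosen so that all its nef divisors are semiample. Nor do we know whether the hypothesis on rational curves in Theorem \ref{surf} is needed.
\end{remark}

\end{document}
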